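# Untruncated CASSCF Linear Response on a Quantum Computer with Polynomial Resources

Claude

*Autonomous unpublished manuscript*

## Abstract

Absorption and circular dichroism spectra are natural targets for quantum computers with few qubits. The orbital-optimized quantum equation-of-motion method (oo-VQE-qEOM) and its successors approximate CASSCF linear response with a truncated set of excitation operators, at an uncontrolled error. We present an algorithm that needs no truncation. Given the ground state of a stable CASSCF solution, it estimates the complete response function, including orbital relaxation, on the active-space qubits alone and without Hadamard tests. We prove error bounds for spectra, excitation energies and transition strengths. The cost is polynomial in the size of the active space, the inverse resolution, the inverse error and the conditioning of the orbital Hessian. At fixed conditioning, the number of measurements does not grow with the basis set. We also prove that any operator manifold determined by the ground state alone needs exponentially many operators, in the worst case, to reach 10% accuracy.

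## I. Introduction

Quantum computers promise access to electronic structure problems whose configuration spaces are too large for classical methods. Because qubits are scarce, a common strategy assigns an active space to the device and treats the other orbitals classically. For excited states, the variational quantum eigensolver (VQE) can be followed by the quantum equation-of-motion (qEOM) method [1] or its self-consistent variants [2,3]. Jensen *et al.* [4] added orbital rotations to both steps. Later work developed other quantum linear response (qLR) parametrizations [5], Davidson solvers [6], density matrix formulations [7], error mitigation [8] and spin-generalized references [9]. These methods keep the cost polynomial by truncating the excitation rank. Truncation can cause divergences [10] and a dependence on redundant parameters [11]. Time-domain and resolvent algorithms [12,13] avoid truncation and have rigorous cost bounds, but they describe only the orbitals that are mapped to qubits. Table I gives an overview.

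In classical computing, the corresponding method is complete active space self-consistent field linear response (CASSCF-LR) [14,15]. It couples all configurations of the active space to all orbital rotations, and its dimension is exponential in the number of active orbitals. The main result of Ref. [4] is that singles and doubles reproduce CASSCF-LR in simulations with four electrons in four orbitals. For H₄, the authors already see deviations, which they attribute to the missing higher excitations. We know of no quantum algorithm that is guaranteed to reproduce CASSCF-LR at polynomial cost.

In this work we give such an algorithm. The configurations affect the orbitals only through response functions of two-body operators in the active space. These functions can be measured, and the remaining equations are small enough to solve classically. Several ingredients are known. The elimination is Löwdin partitioning [16], and active-space response functions are also used in multireference Green's function theory [17]. Ancilla-free measurement of commutators appears in Refs. [18,19], and random sampling of evolution times in Ref. [20]. Our contributions are the resulting algorithm for CASSCF-LR, its error analysis, and an exponential separation from truncated manifolds.

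**Table I.** Quantum algorithms for response properties. The last column refers to orbitals that are not mapped to qubits.

| Year | Reference | Algorithm | Excitation rank | Orbital response |
|---|---|---|---|---|
| 2020 | Ollitrault *et al.* [1] | qEOM | truncated | no |
| 2023 | Kumar *et al.* [3] | qLR(sc), qLR(proj) | truncated | no |
| 2023 | Jensen *et al.* [4] | oo-VQE-qEOM | truncated | yes |
| 2024 | Ziems *et al.* [5] | eight qLR forms | truncated | yes |
| 2025 | Loaiza *et al.* [12] | phase estimation | complete | no |
| 2026 | Liu *et al.* [13] | resolvent, time domain | complete | no |
| 2026 | Ekstrøm *et al.* [9] | generalized qLR | truncated | yes |
| 2026 | This work | partitioned response | complete | yes |

## II. Theory

We first fix the active-space notation and then state the CASSCF-LR equations. Next, we eliminate their configuration part. Finally, we describe the measurement that supplies the remaining quantities.

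### A. The active space approximation

Let $H$ be the spin-free electronic Hamiltonian in real orbitals. Let $\Pi$ project onto states with filled inactive and empty virtual orbitals. The Jordan–Wigner mapping identifies these states with $N_A$ qubits, one per active spin-orbital.

Write $H_A=\Pi H\Pi$. The singlet CASSCF ground state is $\Psi$, its energy is $E_0$, and $\langle\cdot\rangle$ denotes its expectation value. The other singlet eigenstates of $H_A$ with the same electron number are $|n\rangle$, with energies $E_0+e_n$.

If $O$ conserves the electron number and is at most a two-body operator, then $\Pi O\Pi$ is a combination of the identity and $D=O(N_A^4)$ fixed Pauli strings $P_a$.

### B. CASSCF linear response

Let $q$ run over the singlet one-electron excitations from inactive to active, inactive to virtual, and active to virtual orbitals. Let $K_1,\dots,K_d$ be a basis of the real span of the anti-Hermitian operators $q-q^\dagger$ and $i(q+q^\dagger)$. Note that $\Pi K_\mu\Pi=0$.

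The CASSCF-LR manifold consists of the $K_\mu$ and all state-transfer operators $|n\rangle\langle\Psi|$ and $|\Psi\rangle\langle n|$. For members $X,X'$ of the manifold, define

$$
E^{[2]}_{XX'}=\langle[X^\dagger,[H,X']]\rangle,\qquad S^{[2]}_{XX'}=\langle[X^\dagger,X']\rangle,\qquad F^{[1]}_X=\langle[X^\dagger,F]\rangle. \tag{1}
$$

As in Ref. [14], the orbital operator stands in the inner commutator of the mixed Hessian block, and the other mixed block is its adjoint. The property operators $F,G$ belong to a fixed list of Hermitian, spin-free one-body operators, such as the electric and magnetic dipoles.

We assume that the CASSCF solution is stationary and stable, $E^{[2]}\succ0$. The response function is then

$$
\alpha_{FG}(z)=F^{[1]\dagger}\big(E^{[2]}-zS^{[2]}\big)^{-1}G^{[1]}=\sum_k\frac{w_k^{FG}}{\omega_k-z}. \tag{2}
$$

Its poles are real and occur with both signs. The positive ones are the excitation energies, and $w_k^{FG}$ are the transition strengths. The oscillator strength is $\frac23\omega_k\sum_iw_k^{\mu_i\mu_i}$, and the rotational strength is $\operatorname{Im}\sum_iw_k^{\mu_im_i}$.

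### C. Elimination of the configuration space

Define the Hermitian two-body operators

$$
W_\mu=\Pi[H,K_\mu]\Pi . \tag{3}
$$

Collect them and the operators $\Pi F\Pi$ in a list $\vec Y$. For $\operatorname{Im}z>0$, their active-space response matrix is

$$
\chi_{jl}(z)=i\int_0^\infty e^{izt}\langle[Y_j(t),Y_l]\rangle\,dt,\qquad Y(t)=e^{iH_At}Ye^{-iH_At}. \tag{4}
$$

We also need the static quantities

$$
E^{oo}_{\mu\nu}=\tfrac12\big\langle[[H,K_\mu],K_\nu]+[[H,K_\nu],K_\mu]\big\rangle,\quad S^{oo}_{\mu\nu}=-\langle[K_\mu,K_\nu]\rangle,\quad f_{\mu F}=\langle[F,K_\mu]\rangle .
$$

Form the following matrix, with orbital ($o$) and property ($p$) blocks:

$$
\mathcal B(z)=\mathcal C(z)-\chi(z),\qquad \mathcal C(z)=\begin{pmatrix}E^{oo}-zS^{oo}&f\\ f^{T}&0\end{pmatrix}. \tag{5}
$$

Appendix A shows that, without approximation,

$$
\alpha(z)=\mathcal B_{po}\,\mathcal B_{oo}^{-1}\,\mathcal B_{op}-\mathcal B_{pp}. \tag{6}
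$$

The dimension of $\mathcal B$ is $d$ plus the number of properties. Excitations of every rank enter through $\chi$.

### D. Measurement without ancillas

Expand in Pauli strings, with classically computed coefficients:

$$
\vec Y=\vec y_0+\sum_{a=1}^D\vec y_aP_a,\qquad \mathcal C(z)=\mathcal E_0-z\mathcal S_0+\sum_{a=1}^D(\mathcal E_a-z\mathcal S_a)\langle P_a\rangle. \tag{7}
$$

The vectors $\vec y_a$ are real. The matrix $\mathcal C$ requires only the $D$ ground-state expectation values.

To obtain $\chi$, choose a uniformly random sign $s=\pm1$, prepare $\Psi$, and apply $(1+isP_b)/\sqrt2$. Evolve under $H_A$ for a time $t$, and measure $P_a$, with outcome $o=\pm1$. The terms even in $s$ cancel from the mean of $so$, leaving

$$
\mathbb E[so]=\tfrac i2\langle[P_a(t),P_b]\rangle. \tag{8}
$$

The circuit contains no controlled evolution and uses no estimate of $E_0$. In particular, it avoids the Hadamard tests that led Ref. [4] to set aside the self-consistent manifold.

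## III. Computational details

Our results are analytical, and we report no simulations. This section specifies the algorithm and its error model.

We consider $z=\omega+i\eta$ with $|\omega|\le\Omega$, and put $\rho=\sqrt{\Omega^2+\eta^2}/\eta$. The matrix $\mathcal B_{oo}(0)$ is the orbital Hessian with the configuration coefficients relaxed. We scale the generators and the properties so that

$$
\mathcal B_{oo}(0)\succeq1,\qquad \alpha_{FF}(0)\le1. \tag{9}
$$

This requires a lower bound on that Hessian and upper bounds on the static responses, which we take as given. After scaling, define

$$
\lambda_0=\sum_{a=1}^D\big(\|\mathcal E_a\|+\rho\eta\|\mathcal S_a\|\big),\qquad \lambda_1=\sum_{a=1}^D\|\vec y_a\|,\qquad \Lambda=\frac{2\lambda_1^2}{\eta}. \tag{10}
$$

Norms are Euclidean for vectors and spectral for matrices. For an error $0<\epsilon\le1$ and failure probability $p$, set

$$
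\theta_0=\min\Big\{\frac12,\frac{\epsilon}{16\rho^2\lambda_0}\Big\},\quad \theta_1=\min\Big\{\frac12,\frac{\epsilon}{32\rho^2\Lambda}\Big\},\quad T=\frac{\ln(1/\theta_1)}{\eta},\quad n_g=\Big\lceil\frac{2\Omega T}{\theta_1}\Big\rceil+1 .
$$

The algorithm has three steps.

1. Measure each $P_a$ in the ground state $\lceil2\theta_0^{-2}\ln(4D/p)\rceil$ times. Insert the averages in Eq. (7) to obtain $\tilde{\mathcal C}$.

2. Perform $M=\lceil\theta_1^{-2}(1+\sqrt{2\ln(2n_g/p)})^2\rceil$ runs. In each, draw $a$ and $b$ independently with probabilities $\|\vec y_a\|/\lambda_1$, and draw $t$ with density $\eta e^{-\eta t}$. If $t>T$, record zero. Otherwise run the circuit of Sec. II D and record
$$
Z(\omega)=\Lambda\,so\,e^{i\omega t}\,\frac{\vec y_a\vec y_b^{\,T}}{\|\vec y_a\|\|\vec y_b\|}. \tag{11}
$$
The average of the records is $\tilde\chi(\omega+i\eta)$.

3. Evaluate Eq. (6) classically with $\tilde{\mathcal B}=\tilde{\mathcal C}-\tilde\chi$, and call the result $\tilde\alpha$.

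The circuits need not be exact. We assume that runs are independent and that each outcome distribution is within total variation distance

$$
\delta=\tfrac12\min(\theta_0,\theta_1)
$$

of the ideal one. This allowance covers errors in state preparation, time evolution and readout.

## IV. Results and discussion

Our main result bounds the error against the untruncated theory at all frequencies simultaneously.

**Theorem 1.** *Under the assumptions of Secs. II B and III, with probability at least $1-p$,*

$$
|\tilde\alpha_{FG}(\omega+i\eta)-\alpha_{FG}(\omega+i\eta)|\le\epsilon
$$

*for all $|\omega|\le\Omega$ and all pairs $F,G$. The algorithm uses $N_A$ qubits and evolution times of at most $T$. Up to logarithmic factors, the number of shots is*

$$
O\!\left(D+\frac{\rho^4}{\epsilon^2}\Big(D\lambda_0^2+\frac{\lambda_1^4}{\eta^2}\Big)\right). \tag{12}
$$

The proof is in Appendix B. The metric is never inverted, and no gap between excited states is required. Each evolution can be implemented without ancillas using $O(\lambda_H^2T^2/\delta)$ Pauli rotations, where $\lambda_H$ is the sum of the absolute Pauli coefficients of $H_A$ [21].

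The sensitivity to the VQE state can also be reduced. Appendix B of Ref. [4] estimates an error linear in the wave function error. For infidelity $r$, that is $\sqrt r$. If the state has a gap to its unwanted components, a random preliminary evolution [22] lowers its contribution to $\delta$ to $2r$, as shown in our Appendix B.

The same data give Gaussian-broadened spectra and individual lines. For $j=0,1$, define

$$
I_j^{FG}(\omega)=\sum_kw_k^{FG}\varphi_j(\omega_k),\qquad \varphi_j(z)=\frac{u^je^{-u^2/2}}{\sqrt{2\pi}\,\eta},\qquad u=\frac{z-\omega}{\eta}.
$$

The convolution of the transition strengths is $I_0$. The energy-weighted convolution needed for oscillator strengths is $\omega I_0+\eta I_1$. Negative poles add only mirror images of the lines. We estimate

$$
\tilde I_j^{FG}(\omega)=\frac1{2\pi i}\int_{-\Omega}^{\Omega}\Big[\varphi_j(x+i\eta)\tilde\alpha_{FG}(x+i\eta)-\varphi_j(x-i\eta)\tilde\alpha_{GF}(x+i\eta)^*\Big]dx. \tag{13}
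$$

**Corollary 2.** *Let $\ell=2\sqrt{\ln(2\rho/\epsilon)}$. When the bound of Theorem 1 holds, so do the following.*

*(a) $|\tilde I_j^{FG}(\omega)-I_j^{FG}(\omega)|\le2\epsilon$ for all $|\omega|\le\Omega-\ell\eta$.*

*(b) Suppose that $0<\omega_k\le\Omega-(\ell+1)\eta$, that $w=w_k^{FF}\ge42\epsilon\eta$, and that $\alpha_{FF}$ has no other pole within $(\ell+1)\eta$ of $\omega_k$. Given any $\omega$ within $\eta$ of $\omega_k$, put $\tilde\omega_k=\omega+\eta\operatorname{Re}[\tilde I_1^{FF}(\omega)/\tilde I_0^{FF}(\omega)]$. Then*

$$
|\tilde\omega_k-\omega_k|\le\frac{42\epsilon\eta^2}{w},\qquad
\big|\sqrt{2\pi}\,\eta\,\tilde I_0^{FG}(\tilde\omega_k)-w_k^{FG}\big|\le7\epsilon\eta+\frac{|w_k^{FG}|}{2}\Big(\frac{42\epsilon\eta}{w}\Big)^2 .
$$

The proof is in Appendix C. For an isolated bright line, the evolution time is therefore set by the line spacing and grows only polylogarithmically with the precision.

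Orbital optimization is meant to give access to large basis sets, so we next consider how the cost depends on the basis. Let $\phi_1,\dots,\phi_{n_o}$ be the inactive and active spatial orbitals, and write $\|\psi\|_1^2=\|\psi\|^2+\|\nabla\psi\|^2$. For a generator $K=\sum\kappa_{pq}E_{pq}$, where $E_{pq}$ are the singlet excitation operators, define $|K|^2=\sum_{p\le n_o}\|\kappa\phi_p\|_1^2$.

**Proposition 3.** *Let $H$ be a Coulomb Hamiltonian. Suppose that $\|\phi_p\|_1$, $\|F\phi_p\|$ and the total nuclear charge are at most $L$, and that the relaxed orbital Hessian is at least $\gamma|K|^2$. Then the generators can be chosen so that $\lambda_0$ and $\lambda_1$ are bounded by a polynomial in $n_o$, $L$, $1/\gamma$ and $\rho\eta$, independently of the number of virtual orbitals.*

The proof is in Appendix D. Along a sequence of basis sets with uniform $L$ and $\gamma$, only the classical cost grows. The constant $\gamma$ is a real limitation, since nearly empty or nearly filled active orbitals make it small.

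One might hope to obtain a similar guarantee from a better choice of excitation operators. The next result excludes this for all manifolds determined by the ground state alone.

**Theorem 4.** *For every $k\ge1$ there are $2^k$ real, spin-free two-body Hamiltonians on $16k-2$ active spatial orbitals, and a one-body operator $F$, with the following properties. The Hamiltonians have bounded coefficients and share one closed-shell determinant as their unique ground state. Let $\mathcal V$ be any space of number-conserving operators that is closed under adjoints and has dimension at most $2^{k-1}$. Then, for at least one of the Hamiltonians, the response computed in $\mathcal V$ satisfies*

$$
|\alpha^{\mathcal V}_{FF}(i\eta)|<0.9\,\alpha_{FF}(i\eta)\qquad\text{for all }0\le\eta\le\frac1{200k^2}.
$$

*At $\eta=1/(200k^2)$, Theorem 1 gives 1% accuracy for every member of the family at a cost polynomial in $k$.*

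The proof is in Appendix E. For this family, the VQE unitary can be taken to be the identity. The theorem then applies to the naive, projected, self-consistent and state-transfer manifolds, and to Davidson iteration within them. It does not apply to methods that optimize circuits for the excited states, such as Ref. [23]. The examples are model Hamiltonians, and their coefficients are not Coulomb integrals.

Finally, a fault-tolerant device can avoid measuring density matrices altogether. Let $\gamma'$ be a known positive lower bound on $E^{[2]}$, and put $R=\max(\rho/\gamma',1/\eta)$. Let $\lambda$ be $|z|$ plus the sum of the norms of all Pauli coefficients of $H_A$, $\vec Y$ and $\mathcal C(z)$, including the identity terms.

**Proposition 5.** *Suppose that a circuit $U$ prepares $\Psi$ and can be inverted and controlled. Using ancillas, $\alpha_{FG}(z)$ can be estimated at one $z$ to error $\epsilon$, with probability at least $2/3$. Up to logarithmic factors, this takes $O(\lambda^3R^2/\epsilon)$ calls to $U^{\pm1}$ and to circuits built from the coefficients.*

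The proof is in Appendix F. For a fixed system and frequency window, the cost scales as $\eta^{-2}\epsilon^{-1}$. This is the scaling of the oracle lower bound reported for Lorentzian spectra without orbital response [13].

## V. Conclusions

We have shown that a quantum computer can reproduce CASSCF-LR, with all excitation ranks and with orbital relaxation, to a prescribed error at polynomial cost. The device holds only the active space. One data set gives absorption and circular dichroism spectra, together with the energies and strengths of isolated bright transitions. The result extends the small-system agreement found in Ref. [4] to a guarantee for active spaces of any size. No polynomial-size manifold determined by the ground state can have that guarantee for general two-body Hamiltonians.

The method assumes an accurate ground state, as qEOM does, and it does not locate dark states. Its circuits are deeper than those of qEOM because they include time evolution. The shot bounds are worst-case estimates, and numerical work is needed to determine the cost for particular molecules.

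## Appendix A: Working equations

In the configuration space, Eq. (1) gives a diagonal Hessian and metric. The entries of $E^{[2]}-zS^{[2]}$ are $e_n-z$ for $|n\rangle\langle\Psi|$ and $e_n+z$ for $|\Psi\rangle\langle n|$. The configuration part of the gradient of a Hermitian operator $Y$ is

$$
Y^c=\big(\langle n|Y|\Psi\rangle,\ -\langle\Psi|Y|n\rangle\big)_n .
$$

Column $\mu$ of the mixed Hessian block is the gradient of $[H,K_\mu]$, which is $W_\mu^c$. The mixed metric vanishes because $\Pi K_\mu\Pi=0$. By stationarity, the orbital Hessian block is symmetric and equals $E^{oo}$. Thus

$$
\mathcal L(z):=E^{[2]}-zS^{[2]}=\begin{pmatrix}E^{oo}-zS^{oo}&W^{c\dagger}\\W^c&\mathcal L_{cc}\end{pmatrix},\qquad G^{[1]}=\begin{pmatrix}f_G\\G^c\end{pmatrix}. \tag{A1}
$$

Insert the eigenstates of $H_A$ in Eq. (4). Only $\Psi$ and the states $|n\rangle$ contribute, because the $Y_j$ conserve spin and electron number. The terms from $\Psi$ cancel, so

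$$
\chi_{jl}(z)=\sum_n\left[\frac{\langle\Psi|Y_j|n\rangle\langle n|Y_l|\Psi\rangle}{e_n-z}+\frac{\langle\Psi|Y_l|n\rangle\langle n|Y_j|\Psi\rangle}{e_n+z}\right]=Y_j^{c\dagger}\mathcal L_{cc}^{-1}Y_l^c .
$$

This formula also defines $\chi(0)$. Block inversion of Eq. (A1) now gives Eq. (6). If $J$ denotes the inclusion of the orbital coordinates, it also gives

$$
\mathcal B_{oo}^{-1}=J^\dagger\mathcal L^{-1}J,\quad \mathcal B_{oo}^{-1}\mathcal B_{oG}=J^\dagger\mathcal L^{-1}G^{[1]},\quad \mathcal B_{Fo}\mathcal B_{oo}^{-1}=F^{[1]\dagger}\mathcal L^{-1}J. \tag{A2}
$$

To bound these expressions, let $Q=(E^{[2]})^{-1/2}S^{[2]}(E^{[2]})^{-1/2}$, which is Hermitian. Then

$$
\mathcal L^{-1}=(E^{[2]})^{-1/2}(1-zQ)^{-1}(E^{[2]})^{-1/2}.
$$

For real $\tau$,

$$
|1-z\tau|=|z|\,|z^{-1}-\tau|\ge|\operatorname{Im}z|/|z|. \tag{A3}
$$

Equation (9) says that $(E^{[2]})^{-1/2}J$ and $(E^{[2]})^{-1/2}F^{[1]}$ have norm at most one. Hence the three quantities in Eq. (A2), and $\alpha_{FG}$, all have norm at most $|z|/|\operatorname{Im}z|$. In the frequency window, this is at most $\rho$.

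The metric is invertible. In the basis of $q$ and $q^\dagger$, its orbital part is $\operatorname{diag}(\Sigma,-\Sigma^*)$, where $\Sigma$ is the Gram matrix of the states $q\Psi$. If a nonzero combination $q$ annihilated $\Psi$, so would $q-q^\dagger$. Its Hessian form would then vanish, contradicting stability.

Diagonalizing $Q$, whose eigenvalues are $1/\omega_k$, gives the pole expansion in Eq. (2). The Cauchy–Schwarz inequality gives

$$
\sum_k|w_k^{FG}/\omega_k|\le1. \tag{A4}
$$

## Appendix B: Error propagation

We first show that, with probability at least $1-p$, the matrix $\Delta=\tilde{\mathcal B}-\mathcal B$ satisfies

$$
\|\Delta\|\le\beta:=\epsilon/(4\rho^2) \tag{B1}
$$

throughout the window.

**Static part.** Hoeffding's inequality and a union bound place all $D$ averages within $\theta_0$ of their means, except with probability $p/2$. Circuit errors shift each mean by at most $2\delta\le\theta_0$. Thus $\|\tilde{\mathcal C}-\mathcal C\|\le2\theta_0\lambda_0\le\beta/2$.

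**Dynamic part.** Each record has Frobenius norm at most $\Lambda$. By Eq. (8), its ideal mean is the integral (4) cut off at $T$. There are four contributions to the error, each at most $\Lambda\theta_1$.

1. The omitted tail has norm at most $\Lambda e^{-\eta T}=\Lambda\theta_1$.

2. Circuit errors change the mean by at most $2\Lambda\delta\le\Lambda\theta_1$.

3. At fixed $\omega$, let $\Xi$ be the Frobenius norm of $\tilde\chi-\mathbb E\tilde\chi$. Independence gives $\mathbb E\Xi\le\Lambda/\sqrt M$. Changing one record changes $\Xi$ by at most $2\Lambda/M$. McDiarmid's inequality [24] therefore gives
$$
\Pr\big(\Xi\ge\Lambda/\sqrt M+v\big)\le e^{-Mv^2/(2\Lambda^2)} .
$$
By the choice of $M$, we have $\Xi\le\Lambda\theta_1$ at all points of a uniform grid of $n_g$ frequencies, except with probability $p/2$.

4. Every frequency in the window is within $\theta_1/(2T)$ of the grid. The function $\tilde\chi-\mathbb E\tilde\chi$ is Lipschitz in $\omega$ with constant $2\Lambda T$.

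Hence $\|\tilde\chi-\chi\|\le4\Lambda\theta_1\le\beta/2$, which proves Eq. (B1).

**Error in the response.** Since $\|\mathcal B_{oo}^{-1}\|\le\rho$ and $\rho\beta\le1/4$, the block $\tilde{\mathcal B}_{oo}$ is invertible, with $\|\tilde{\mathcal B}_{oo}^{-1}\|\le2\rho$. Let $e_F,e_G$ be unit vectors in the property block, and set

$$
x=\begin{pmatrix}-\mathcal B_{oo}^{-1}\mathcal B_{oG}\\e_G\end{pmatrix},\qquad y^T=\big(-\mathcal B_{Fo}\mathcal B_{oo}^{-1},\ e_F^T\big).
$$

By Appendix A, $\|x\|^2,\|y\|^2\le1+\rho^2\le2\rho^2$. The orbital components of $\mathcal Bx$ and $y^T\mathcal B$ vanish.

With $J$ again the inclusion of the orbital coordinates, put $\tilde x=x-J\tilde{\mathcal B}_{oo}^{-1}J^T\Delta x$. The orbital component of $\tilde{\mathcal B}\tilde x$ then vanishes. It follows that $y^T\tilde{\mathcal B}\tilde x=-\tilde\alpha_{FG}$ and $y^T\mathcal B\tilde x=-\alpha_{FG}$. Subtracting,

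$$
|\tilde\alpha_{FG}-\alpha_{FG}|=|y^T\Delta\tilde x|\le2\rho^2\beta(1+2\rho\beta)\le\epsilon .
$$

Counting the shots in steps 1 and 2 gives Eq. (12) and proves Theorem 1. ∎

**Imperfect ground state.** Let the prepared state be $\sqrt{1-r}\,\Psi+\sqrt r\,\Psi_\perp$. Suppose that all energies in $\Psi_\perp$ differ from $E_0$ by at least $\Delta_A$. Evolve for a centered Gaussian time with standard deviation $\sqrt{\ln(1/r)}/\Delta_A$. Averaging multiplies each coherence with $\Psi$ by at most $\sqrt r$. The diagonal blocks then contribute $r$ to the trace distance from $\Psi$, and the off-diagonal blocks contribute at most $r$.

## Appendix C: Spectra and transition strengths

Equation (2) implies $\alpha_{FG}(z^*)=\alpha_{GF}(z)^*$. By the residue theorem, Eq. (13) equals $I_j^{FG}$ if we use the exact $\alpha$ and integrate over the whole real line.

Put $v=(x-\omega)/\eta$, and let $g$ be the standard normal density. Then

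$$
|\varphi_j(x\pm i\eta)|\,dx\le\sqrt{e(1+v^2)}\,g(v)\,dv .
$$

The error inside the window contributes at most $\sqrt{2e}\,\epsilon/\pi<0.75\epsilon$.

Outside the window, $|v|\ge\ell$, and Appendix A gives $|\alpha|\le\rho+|v|\le\rho\sqrt{2(1+v^2)}$. We have $\int(1+v^2)^2g\,dv=6$ and $\int_{|v|\ge\ell}g\,dv\le e^{-\ell^2/2}$. By Cauchy–Schwarz, the tails contribute at most

$$
\frac{\sqrt{12e}}{\pi}\rho e^{-\ell^2/4}<0.91\epsilon .
$$

This proves (a).

For (b), write $u_l=(\omega_l-\omega)/\eta$. Every contributing pole other than $\omega_k$ has $|u_l|\ge\ell>1$, and $|\omega_l|/\eta\le\rho(1+|u_l|)$. The inequality $(|u|+u^2)g(u)\le e^{-u^2/4}$ follows by maximizing $|u|e^{-u^2/4}$ and $u^2e^{-u^2/4}$ separately. Together with Eq. (A4), it bounds the contribution of these poles by $\rho e^{-\ell^2/4}=\epsilon/2$. Therefore

$$
\big|\tilde I_j^{FG}(\omega)-w_k^{FG}u_k^j\,g(u_k)/\eta\big|\le2.5\epsilon. \tag{C1}
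$$

Set $h=wg(u_k)/\eta$. Since $|u_k|\le1$, we have $h\ge0.24w/\eta\ge5\epsilon$, and

$$
\left|\frac{\tilde I_1^{FF}}{\tilde I_0^{FF}}-u_k\right|\le\frac{5\epsilon}{h-2.5\epsilon}\le\frac{10\epsilon}{h}\le\frac{42\epsilon\eta}{w}\le1 .
$$

This is the bound on the excitation energy. It also allows us to apply Eq. (C1) at $\tilde\omega_k$. Using $1-e^{-u^2/2}\le u^2/2$ gives the bound on the strength. ∎

## Appendix D: Dependence on the basis set

Choose the $K_\mu$ orthogonal with respect to $|\cdot|$, with $|K_\mu|^2=1/\gamma$. The Hessian condition in Eq. (9) then holds. Below, $C$ denotes a polynomial in $n_o$ and $L$.

The matrix $\kappa$ is anti-Hermitian and has no virtual–virtual block. If $\psi_v$ is the virtual component of an orbital $\psi$, then

$$
\kappa\psi=\sum_{p\le n_o}\big(\langle\phi_p,\psi\rangle\,\kappa\phi_p-\langle\kappa\phi_p,\psi_v\rangle\,\phi_p\big).
$$

Hence $\|\kappa\psi\|_1\le(1+L\sqrt{n_o})|K|\,\|\psi\|$. In particular, $\|\kappa\kappa'\phi_p\|_1\le C|K||K'|$.

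Each Pauli coefficient of $\Pi e^{-K}He^K\Pi$ is a linear combination of integrals over the orbitals $e^\kappa\phi_p$ with $p\le n_o$. The total weight of this combination is polynomial in $n_o$. Hardy's inequality, $\big\|\psi/|\mathbf r-\mathbf R|\big\|\le2\|\nabla\psi\|$, bounds the one- and two-electron integrals by

$$
\big(\tfrac12+2L\big)\|\psi_1\|_1\|\psi_2\|_1\qquad\text{and}\qquad 2\prod_{i=1}^4\|\psi_i\|_1 .
$$

The operators defining $W$ and $E^{oo}$ are the first and second derivatives of $\Pi e^{-K}He^K\Pi$ at zero. Differentiation replaces orbitals by $\kappa\phi_p$ or $\kappa\kappa'\phi_p$. Their Pauli coefficients are therefore linear and bilinear forms bounded by $C|K|$ and $C|K||K'|$.

The same bounds hold for $f$ and $S^{oo}$, which involve only $\langle F\phi_p,\kappa\phi_q\rangle$ and $\langle\kappa\phi_p,\kappa'\phi_q\rangle$. The coefficients of $\Pi F\Pi$ are at most $C$.

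In the chosen basis, such a linear form has a coefficient vector of norm at most $C/\sqrt\gamma$. Such a bilinear form has a matrix of norm at most $C/\gamma$. Neither bound depends on $d$. Summing over the $D$ strings proves Proposition 3. ∎

## Appendix E: Lower bound for fixed manifolds

The construction adapts Feynman's clock [25]. Put $m=4k$. Take orbitals $c_0,\dots,c_m$ and, for $1\le j<m$, orbitals $o_j,v_j^0,v_j^1$. Let $\Phi$ be the determinant in which $c_0$ and all $o_j$ are doubly occupied.

For a bit string $\mathbf s$ with $s_j=0$ for $j>k$, let $A_j=E_{v_j^{s_j}o_j}/\sqrt2$. The operator $\sqrt2A_j$ is a raising operator for pseudospin at most one, so $\|A_j\|\le1$. Define

$$
H_{\mathbf s}=\sum_{j=1}^{m-1}\Big[n_{c_j}+n_{c_{j+1}}-\big(E_{c_{j+1}c_j}A_j+\text{h.c.}\big)\Big]+n_{c_m}+\xi N_v,\qquad F=\frac{E_{c_1c_0}+E_{c_0c_1}}{\sqrt2}.
$$

Here $N_v$ counts the electrons in the $v$ orbitals, $\nu=1/(10k^2)$, and $\xi=\nu/(50m)$.

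**Ground state.** Let $\mathcal T$ be the $m\times m$ matrix of the form $\sum_{j<m}(u_j-u_{j+1})^2+u_m^2$. Its inverse has entries $m+1-\max(j,l)$ and trace $m(m+1)/2\le10k^2$. Thus $\mathcal T\succeq\nu$.

For a state $\psi$, put $u_{j\sigma}=\|a_{c_j\sigma}\psi\|$. Cauchy–Schwarz gives

$$
|\langle\psi|E_{c_{j+1}c_j}A_j|\psi\rangle|\le\sum_\sigma u_{j+1,\sigma}u_{j\sigma}.
$$

Consequently,

$$
H_{\mathbf s}\succeq\nu\sum_{j\ge1}n_{c_j}+\xi N_v. \tag{E1}
$$

Since $H_{\mathbf s}\Phi=0$, the determinant $\Phi$ is the unique ground state with $2m$ electrons.

**Exact response.** Set $|1\rangle=F\Phi$ and $|j+1\rangle=E_{c_{j+1}c_j}A_j|j\rangle$. These orthonormal states span an invariant subspace. On it, $H_{\mathbf s}$ has the matrix $\mathcal T+\xi\operatorname{diag}(j-1)$.

Let $x=\sum_jx_j|j\rangle$ solve $H_{\mathbf s}x=F\Phi$. Then $\alpha_{FF}(0)=2x_1\le2m$. For $\xi=0$, the solution is $x_j^0=m+1-j$, with $\|x^0\|^2\le30k^3$. The resolvent identity gives

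$$
\|x-x^0\|\le\frac{\xi m}{\nu}\|x^0\|\le0.11k^{3/2}.
$$

Let $\Pi'$ project onto determinants with an electron in some $c_j$ with $j>k$, and put $y_{\mathbf s}=\Pi'x$. Since $\|\Pi'x^0\|^2=\sum_{j=1}^{3k}j^2\ge9k^3$, we have $\|y_{\mathbf s}\|^2\ge8.35k^3$. The $2^k$ vectors $y_{\mathbf s}$ are mutually orthogonal, because their $v$ occupations record $s_1,\dots,s_k$.

**Response in the manifold.** Let $V=\{X\Phi:X\in\mathcal V\}$. Because $H_{\mathbf s}\Phi=0$, the Hessian form, symmetrized or not, is

$$
\langle X^\dagger H_{\mathbf s}X\rangle+\langle XH_{\mathbf s}X^\dagger\rangle .
$$

Its null directions have vanishing gradient and metric rows and are discarded. Define

$$
\mathcal Q(v)=2\operatorname{Re}\langle v|F\Phi\rangle-\langle v|H_{\mathbf s}|v\rangle=x_1-\langle v-x|H_{\mathbf s}|v-x\rangle .
$$

The variational formula for the inverse Hessian, followed by Eq. (E1), gives

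$$
\alpha^{\mathcal V}_{FF}(0)=\max_{X\in\mathcal V}\big[\mathcal Q(X\Phi)+\mathcal Q(-X^\dagger\Phi)\big]\le2x_1-2\nu\operatorname{dist}(y_{\mathbf s},\Pi'V)^2 .
$$

Since $\dim\Pi'V\le2^{k-1}$, Bessel's inequality gives an $\mathbf s$ for which the squared distance is at least $\|y_{\mathbf s}\|^2/2$. For this string,

$$
\frac{\alpha_{FF}^{\mathcal V}(0)}{\alpha_{FF}(0)}\le1-\frac{8.35\,\nu k^3}{2m}<0.896 .
$$

Equation (A3) gives $|\alpha^{\mathcal V}_{FF}(i\eta)|\le\alpha^{\mathcal V}_{FF}(0)$. All eigenvalues on the invariant subspace are at least $\nu$, so $\alpha_{FF}(i\eta)\ge\alpha_{FF}(0)/(1+\eta^2/\nu^2)$. For $\eta\le\nu/20$, the ratio is below $0.896\times1.0025<0.9$.

Finally, $\mathcal T+\xi\operatorname{diag}(j-1)\preceq1.02\,\mathcal T$ implies $x_1\ge m/1.02$. The operator $F/\sqrt{2m}$ thus satisfies Eq. (9), and its response at $i\nu/20$ exceeds $0.97$. Theorem 1 applies with $d=0$, $\rho=1$, $\lambda_0=0$ and $\lambda_1^2=1/m$, and a constant $\epsilon$ gives 1% accuracy. ∎

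## Appendix F: Coherent implementation

Choose $\Psi$ and the $|n\rangle$ real. Extend the configuration space in Eq. (A1) to two copies of the whole qubit register by setting

$$
\mathcal L_{cc}=(H_A-E_0-z)\oplus(H_A-E_0+z),\qquad Y^c=(Y\Psi,\,-\bar Y\Psi),
$$

where the bar denotes complex conjugation.

Stationarity gives $\langle W_\mu\rangle=0$, so the added states decouple. Among them only $\Psi$ contributes to the response, and its two terms $\mp\langle F\rangle\langle G\rangle/z$ cancel. The extended matrix therefore gives the same $\alpha_{FG}$. Its inverse has norm at most $\rho/\gamma'$ on the original space, by Eq. (A3), and at most $1/\eta$ on the added states.

Every block of $\mathcal L$, $F^{[1]}$ and $G^{[1]}$ is a sum of known coefficient arrays multiplied by $P_a$, $P_a|\Psi\rangle$, $\langle\Psi|P_a$ or $\langle\Psi|P_a|\Psi\rangle$, including the identity string. This also holds for $E_0=\langle H_A\rangle$. Each of these factors is a block of $P_a$, $P_aU$, $U^\dagger P_a$ or $U^\dagger P_aU$. Linear combination of block-encodings [26] thus encodes $\mathcal L$ and the gradients with normalization $O(\lambda)$ and $O(1)$ calls to $U^{\pm1}$.

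Given such an encoding and $\|\mathcal L^{-1}\|\le R$, singular value transformation encodes $\mathcal L^{-1}/(2R)$ to error $\epsilon'$ with $O(\lambda R\log(1/\epsilon'))$ calls [26]. Multiplying by the two gradients gives a circuit with an amplitude equal to $\alpha_{FG}$ divided by a known constant of order $\lambda^2R$. Amplitude estimation finds its real and imaginary parts to error $\epsilon'$ with $O(1/\epsilon')$ uses [27]. Taking $\epsilon'$ to be a small multiple of $\epsilon/(\lambda^2R)$ proves Proposition 5. ∎
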